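\documentclass[10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,array}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{Counting the bound states of the nonlinear Schr\"odinger equation in P\"oschl-Teller and square potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, which numbers of nodes occur among the bound states of norm $N$ of the focusing nonlinear Schr\"odinger equation. For the P\"oschl-Teller well of inverse width $\alpha$, they fill the range from zero to $g_2N/(8g_1\alpha)+O(1)$, where $g_1$ and $g_2$ are the strengths of dispersion and nonlinearity. This disproves the reported rule that the count does not depend on the norm. The slope is fixed by an exact critical frequency: the number of nodes is bounded for $\mu\ge-4g_1\alpha^2$ and unbounded for every $\mu<-4g_1\alpha^2$. For the square well, the count is given by an elliptic integral and grows as $\sqrt{N/\ln N}$. For the reflectionless P\"oschl-Teller well, and for all well strengths outside a discrete set, the number of bound states that are neither even nor odd grows at least as $N^2$. All results are proved analytically.
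\end{abstract}

\maketitle

\section{Introduction}
A bright soliton that meets a potential well may be reflected, transmitted, or captured, and the outcome depends on the stationary nonlinear modes of the well \cite{goodman,lee,ernst,usa}. Such modes of the nonlinear Schr\"odinger equation (NLSE) have been studied in various settings, including harmonic traps \cite{dagosta1,kivshar}, finite square wells \cite{carr}, and double wells \cite{dagosta2,alfimov}. At small norm they bifurcate from the linear bound states \cite{rose}. At large norm they resemble chains of solitons with alternating signs \cite{dagosta1,kivshar}, and clusters of solitons have been constructed rigorously in the semiclassical limit \cite{delpino}. In higher dimensions, suitable slowly decaying potentials support infinitely many states at a fixed frequency \cite{cerami}. Recently, Turner and Weinstein showed that resonances of a compactly supported well generate further branches, in which solitons sit far outside the well, and analysed their stability \cite{turner1,turner2}. These works do not determine how many modes a short-range well holds at a given norm.

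This question was raised by Al Sakkaf and Al Khawaja \cite{source} for the P\"oschl-Teller (PT) and square (SQ) wells of depth $V_0$ and inverse width $\alpha=\sqrt{V_0}/j$. From numerical solutions, they concluded that the PT well has one odd state for each odd number of nodes $n\le j$, whatever the norm. In particular, the reflectionless well would have only a single-node odd state. For the SQ well, they observed that the number of states increases with the norm. A modulational instability argument gave them the estimate $2j/(\pi\sqrt{g_1})$ for the number of nodes.

In the present work, we count the node numbers for both wells at arbitrary norm, with a bounded error and without assuming any parity. For the PT well the count is linear in the norm, so the rule of Ref.~\cite{source} cannot be extended beyond the range in which it was observed. The additional states contain chains of solitons held by the exponential tail of the well. Such chains can be arbitrarily long exactly when the frequency is below $-4g_1\alpha^2$. Chains of different lengths can also be attached to the two sides of the well, which produces quadratically many states without parity. For the SQ well, we obtain a formula for the number of nodes whose zero-frequency limit is the estimate of Ref.~\cite{source}.

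We use shooting with a Pr\"ufer angle \cite{coddington}, and we match solutions that decay to the left and to the right, as in Ref.~\cite{alfimov}. The picture of a chain in which repulsion between solitons balances the potential is taken from the works cited above. To our knowledge, the critical frequency and the counting laws are new.

The paper proceeds as follows. In Sec.~\ref{gen}, we relate the norm to the number of nodes. In Secs.~\ref{PT} and \ref{SQ}, we construct the spectra of the PT and SQ wells. In Sec.~\ref{asym}, we construct the states without parity. In Sec.~\ref{conc}, we collect the results and state what remains open.

\section{Norm and nodes of bound states}\label{gen}
We consider the NLSE
\begin{equation}
i\psi_t+g_1\psi_{xx}+g_2|\psi|^2\psi-V(x)\psi=0,\qquad g_1,g_2>0 .
\end{equation}
The PT well is $V=-V_0\sech^2(\alpha x)$. The SQ well is $V=-V_0$ for $|x|<1/\alpha$ and $V=0$ otherwise. We substitute $\psi=\alpha\sqrt{2g_1/g_2}\,u(\alpha x)e^{-i\mu t}$ with real $u$, and rename $\alpha x$ as $x$. This gives
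\begin{equation}\label{ode}
u''=\left(\kappa^2-W(x)-2u^2\right)u ,
\end{equation}
where $W=A\sech^2x$ for the PT well, and $W=A$ on $|x|<1$ and zero elsewhere for the SQ well. The scaled frequency, well strength, and norm are
\begin{equation}\label{scal}
\kappa^2=-\frac{\mu}{g_1\alpha^2},\qquad
A=\frac{V_0}{g_1\alpha^2}=\frac{j^2}{g_1},\qquad
M=\int_{-\infty}^\infty u^2dx=\frac{g_2N}{2g_1\alpha},
\end{equation}
with $N=\int|\psi|^2dx$. Any $A>0$ is allowed. A bound state is a nonzero solution of (\ref{ode}) in $H^1(\mathbb R)$. A lobe is a maximal interval without nodes, and a peak is a point where $u'=0$. The letter $C$ denotes constants that depend only on $A$. We also write
\begin{equation}
S=\int_0^\infty\sqrt W\,dx ,
\end{equation}
which equals $\pi\sqrt A/2$ for the PT well and $\sqrt A$ for the SQ well. This section applies to both wells.

\subsection{Amplitude bound and matching conditions}
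Let $u$ be a nonzero solution with $u,u'\to0$ as $x\to+\infty$, as is the case for a bound state. The function
\begin{equation}\label{H}
H=u'^2+(W-\kappa^2+u^2)u^2
\end{equation}
satisfies $dH=u^2dW$. Since $W$ is nonincreasing for $x\ge0$,
\begin{equation}\label{Hint}
H(x)=\int_{(x,\infty)}u^2\,|dW|,\qquad x\ge0 .
\end{equation}
Suppose that $|u|$ attains its maximum $b$ over $[x,\infty)$ at $x_0$. Then (\ref{H}) and (\ref{Hint}) give
\[
\left(W(x_0)-\kappa^2+b^2\right)b^2\le H(x_0)\le W(x_0)b^2 .
\]
Hence $\kappa^2\ge b^2>0$, and we take $\kappa>0$. It follows that, for $x\ge0$,
\begin{equation}\label{amp}
|u|\le\kappa,\qquad 0\le H\le\kappa^2W,\qquad u^2\ge\kappa^2-W\ \text{ at every peak}.
\end{equation}
Combining these bounds with (\ref{ode}) and (\ref{H}), we find
\begin{equation}\label{two}
\left(\frac{u'}{u}\right)'=-u^2-\frac H{u^2},\qquad
u'^2\le(\kappa^2-u^2)(W+u^2).
\end{equation}
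Thus $\ln|u|$ is strictly concave on each lobe. Since $W+2u^2-\kappa^2\le A+\kappa^2$, Sturm comparison shows that the distance between two nodes is at least
\begin{equation}\label{d}
d=\pi/\sqrt{A+\kappa^2}.
\end{equation}
For a bound state, (\ref{amp})--(\ref{d}) hold on the whole line, by reflection.
\\\\
\textit{Decaying solutions:} For $a,\kappa>0$, let $U(x;a,\kappa)$ be the solution with $Ue^{\kappa x}\to a$ as $x\to+\infty$. It is obtained for large $x$ by iterating
\begin{equation}\label{volt}
U(x)=ae^{-\kappa x}-\int_x^\infty\frac{\sinh\kappa(y-x)}{\kappa}\,P(y)U(y)\,dy,\qquad P=W+2U^2,
\end{equation}
and it extends to $x=0$ by (\ref{amp}). The iteration converges locally uniformly in the parameters, so $U$ is real analytic in $(a,\kappa,A)$. As $a\to0$, the ratio $U/a$ tends to the decaying solution of the linear equation. For a bound state $P$ is integrable, so its right half is one of the functions $\pm U$, by the standard asymptotics of linear equations \cite{coddington}.

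We put $U=\rho\sin\theta$ and $U'=-\rho\cos\theta$, with $\rho>0$ and $\theta(\infty)\in(0,\pi/2)$. Then
\[
\theta'=-(H+U^4)/\rho^2<0 .
\]
Counted from the right, the $p$th peak $X_p$ is located at $\theta=(p-\frac12)\pi$ and the $p$th node $z_p$ at $\theta=p\pi$. We define the continuous functions
\begin{equation}
\Theta(a,\kappa)=\theta(0),\qquad r(a,\kappa)=\rho(0),\qquad I(a,\kappa)=\int_0^\infty U^2dx .
\end{equation}
\textit{Matching conditions:} The functions $U(x;a,\kappa)$ on $x\ge0$ and $(-1)^nU(-x;b,\kappa)$ on $x\le0$ form a bound state with $n$ nodes exactly when
\begin{equation}\label{match}
\Theta(a,\kappa)+\Theta(b,\kappa)=(n+1)\pi,\qquad r(a,\kappa)=r(b,\kappa).
\end{equation}
Up to a sign, every bound state is of this form, and its norm is $M=I(a,\kappa)+I(b,\kappa)$. States of parity $(-1)^n$ correspond to $a=b$, that is, to $\Theta=(n+1)\pi/2$.

\subsection{Norm per lobe}
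A free soliton $\kappa\sech\kappa x$ has norm $2\kappa$. We show that each lobe carries the same norm, with a total error that does not depend on the number of lobes.
\\\\
\textit{Upper bound:} By (\ref{two}), $(u'/u)'\le-u^2$. The part of a lobe where $|u'/u|\le\kappa$ is therefore an interval that carries norm at most $2\kappa$. On the remaining part, (\ref{H}) gives $u^4\le H$, so $u^2\le\kappa\sqrt W$. Summing over the lobes, we obtain
\begin{equation}\label{up}
I\le2\kappa\lceil\Theta/\pi\rceil+\kappa S,\qquad M\le2\kappa(n+1+S).
\end{equation}
\textit{Lower bound:} Let $v=\sqrt{\kappa^2-u^2}$. Away from the peaks, the second relation in (\ref{two}) gives
\[
|v'|\le|u|\sqrt{u^2+W}\le u^2+W/2 .
\]
At the ends of a lobe $v=\kappa$, while at its peak $X$ we have $v\le\sqrt{W(X)}$. Consequently,
\[
\int_{\rm lobe}\left(u^2+\tfrac12W\right)dx\ge2\kappa-2\sqrt{W(X)} .
\]
For a bound state, this yields
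\begin{equation}\label{low}
M\ge2(n+1)(\kappa-\sqrt A)-\sqrt A\,S .
\end{equation}
The half-line $x\ge0$ contains $\lfloor\Theta/\pi\rfloor$ complete lobes of $U$. The $i$th of them, counted from the centre, lies in $x\ge(i-1)d$. The sum of $\sqrt{W(X)}$ over their peaks is thus at most $\sqrt A+S/d$, and
\[
I\ge2\kappa\lfloor\Theta/\pi\rfloor-2\sqrt A-2S/d-\tfrac12\sqrt A\,S .
\]
Together with (\ref{d}), (\ref{match}), and (\ref{up}), this proves
\begin{equation}\label{law}
\left|I-\frac{2\kappa}{\pi}\Theta\right|\le C(1+\kappa),\qquad
\left|M-2\kappa(n+1)\right|\le C(1+\kappa).
\end{equation}

\subsection{States with a prescribed norm}\label{exist}
Fix $n\ge0$ and $\kappa_1>0$. Suppose that on every interval $[\kappa_1,\kappa_2]$ there are continuous functions $0<a_-(\kappa)<a_+(\kappa)$ such that
\begin{equation}\label{shoot}
\Theta(a_-,\kappa)<(n+1)\pi/2<\Theta(a_+,\kappa).
\end{equation}
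We claim that a state with $n$ nodes, parity $(-1)^n$, and norm $M$ then exists for every
\begin{equation}\label{Mcond}
M>2\kappa_1(n+1+S).
\end{equation}
To see this, let $f=\Theta-(n+1)\pi/2$ and $g=2I-M$ on the region $a_-\le a\le a_+$, $\kappa_1\le\kappa\le\kappa_2$. At the zeros of $f$, we have $g<0$ for $\kappa=\kappa_1$ by (\ref{up}), and $g>0$ for $\kappa=\kappa_2$ by (\ref{low}), if $\kappa_2$ is large. By compactness, for a large constant $B$ the function
\[
\tilde g=g+B|f|\,(2\kappa-\kappa_1-\kappa_2)
\]
is negative on the whole side $\kappa=\kappa_1$ and positive on the whole side $\kappa=\kappa_2$. The Poincar\'e-Miranda theorem \cite{kulpa} states that a continuous map of a rectangle into the plane has a zero if each component has opposite signs on the corresponding pair of opposite sides. Applied to $(f,\tilde g)$, it gives a point with $f=g=0$, as claimed.

\section{Bound states spectrum of P\"oschl-Teller potential well}\label{PT}
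By (\ref{law}), many nodes at a given norm require a small $\kappa$. We must therefore find the smallest $\kappa$ at which many nodes are possible. A force balance suggests the answer. A soliton at a large distance $X$ is attracted by the well with a force of order $e^{-2X}$. It is repelled by a neighbour of opposite sign at distance $L$ with a force of order $e^{-\kappa L}$. Equilibrium requires $L\approx2X/\kappa$, so the neighbour is also far from the well only if $\kappa>2$. We now prove that this is the exact threshold.

We use $W\le4Ae^{-2x}$, $|W'|\le8Ae^{-2x}$, and $|W'|e^{2x}\to8A$. We also need an estimate near a node $z\ge0$ of $U$. Let $s=|U'(z)|=\sqrt{H(z)}$. On either lobe adjacent to $z$, the function $w=|U|$ of $t=|x-z|$ satisfies
\[
w(t)=\frac s\kappa\sinh\kappa t-\int_0^t\frac{\sinh\kappa(t-y)}\kappa\,P\,w\,dy .
\]
Since $P\ge0$ and $\sinh\kappa(t-y)\sinh\kappa y\le\frac12\sinh\kappa t$, we get
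\begin{equation}\label{near}
1-\frac1{2\kappa}\left|\int_z^xP\,dy\right|\le\frac{\kappa|U(x)|}{s\sinh\kappa|x-z|}\le1 .
\end{equation}

\subsection{Bounded number of nodes for $\kappa\le2$}
Let $R=\max\{0,\ln(5\sqrt A)\}$. We show that $U$ has at most one node in $[R,\infty)$ when $\kappa\le2$.

Let $z\ge0$ be a node. For $x\ge z$ we have $U'^2\le s^2+\kappa^2U^2$, because $H$ is nonincreasing. Hence $|U(z+t)|\le(s/\kappa)\sinh\kappa t$ for all $t\ge0$. Define $T>0$ by $s\sinh\kappa T=\kappa^2$. Using also $|U|\le\kappa$ in (\ref{Hint}), and dividing by $s^2$, we find
\begin{equation}\label{key}
1\le8Ae^{-2z}\int_0^\infty e^{-2t}\,\frac{\sinh^2(\kappa\min\{t,T\})}{\kappa^2}\,dt .
\end{equation}
\textit{The range $\kappa\le1/2$:} Here $\sinh(\kappa t)/\kappa\le e^{t/2}$, so the integral is at most one. Then $e^{2z}\le8A$, and there is no node in $[R,\infty)$.
\\\\
\textit{The range $1/2<\kappa\le2$:} Here $\sinh(\kappa t)/\kappa\le e^{2t}/4$, so the integral is at most $e^{2T}/16$. This gives $T\ge z-R_0$, where $R_0=\frac12\ln(A/2)<R$.

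Suppose that $z$ and the node immediately to its left both lie in $[R,\infty)$, and let $X>R$ be the peak between them. Then $T-(z-X)\ge X-R_0>0$, and (\ref{near}) gives
\[
\frac{U(X)^2}{\kappa^2}\le\frac{\sinh^2\kappa(z-X)}{\sinh^2\kappa T}\le e^{-2\kappa(X-R_0)}\le\sqrt{A/2}\,e^{-X}<\frac15 .
\]
On the other hand, (\ref{amp}) gives $U(X)^2/\kappa^2\ge1-16Ae^{-2X}>9/25$. This is a contradiction.
\\

The same argument applies to the left half of a bound state. Counting the nodes in $(-R,R)$ with (\ref{d}), we conclude that every bound state with $\kappa\le2$ satisfies
\begin{equation}\label{n0}
n\le3+\frac2\pi R\sqrt{A+4}.
\end{equation}

\subsection{Soliton chains}\label{chain}
To each node $z_p$ we attach the amplitude
\begin{equation}
c_p=\frac{|U'(z_p)|\,e^{\kappa z_p}}{2\kappa},
\end{equation}
and we set $z_0=\infty$ and $c_0=a$. On the lobe to the left of $z_p$, the upper bound in (\ref{near}) gives $|U|\le c_pe^{-\kappa x}$. Inserting this in the lower bound, we obtain
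\begin{equation}\label{tail}
|U(x)|=c_pe^{-\kappa x}\left(1-e^{-2\kappa(z_p-x)}\right)(1-\epsilon),\qquad
0\le\epsilon\le\frac A\kappa e^{-2x}+\frac{c_p^2}{2\kappa^2}e^{-2\kappa x}.
\end{equation}
For $p=0$, the same estimate follows from (\ref{volt}). If the bound on $\epsilon$ is less than one at some $x\in[0,z_p)$, then $U$ has no node in $[x,z_p)$.

Consider now any sequence of solutions $U(\cdot;a,\kappa)$ with $\kappa\to\kappa_*\ge2$. The index $p$ may vary along the sequence. We write $Q(t)=\kappa_*\sech\kappa_*t$ and establish three limits.
\\\\
\textit{(a) From a peak to the next node:} If $X_p\to\infty$, then $z_p$ eventually exists, $z_p\to\infty$, and
\begin{equation}\label{step}
c_p=\left[\frac{2\pi A}{\kappa_*^3\sin(\pi/\kappa_*)}+o(1)\right]e^{(\kappa-2)X_p}.
\end{equation}

To prove this, write $X=X_p$. By (\ref{amp}), $|U(X)|\to\kappa_*$, so $|U(X+t)|\to Q(t)$ in $C^1$ on bounded intervals. Then (\ref{Hint}) gives $H(X)\ge\beta^2e^{-2X}$ for some fixed $\beta>0$. Since $Q'(-1)/Q(-1)\ge2\tanh2>3/2$, the concavity of $\ln|U|$ gives
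\begin{equation}\label{dom}
|U(X+t)|\le{\rm const}\cdot e^{3t/2}
\end{equation}
for $t\le0$, as long as no node is met and $X+t\ge0$.

Suppose that there is no node in $[X/4,X]$. On $[X/4,X-1]$ we eventually have $W-\kappa^2+U^2\le0$, so $|U'|\ge\sqrt H\ge\beta e^{-X}$. Then $|U(X/4+1)|\ge\beta e^{-X}$, whereas (\ref{dom}) makes this value $O(e^{-9X/8})$. Hence $z=z_p$ exists and exceeds $X/4$. The convergence to $Q$ also shows that $X-z\to\infty$.

We now apply dominated convergence in (\ref{Hint}), using (\ref{dom}) for $t<0$ and $|U|\le\kappa$ for $t>0$. The result is
\begin{equation}\label{lim1}
s^2e^{2X}\to8A\int_{-\infty}^\infty e^{-2t}Q^2dt=\frac{16\pi A}{\sin(\pi/\kappa_*)} .
\end{equation}
Next we evaluate (\ref{near}) at $x=X-L$, with $L$ large and fixed. By (\ref{dom}), $\int_z^{X-L}P\,dy=o(1)+O(e^{-3L})$. Therefore
\[
se^{\kappa(X-z)}=2\kappa_*e^{\kappa_*L}Q(L)\left[1+O(e^{-3L})+o(1)\right].
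\]
Passing to the limit along the sequence and then letting $L\to\infty$, we find $se^{\kappa(X-z)}\to4\kappa_*^2$. Dividing (\ref{lim1}) by $2\kappa se^{\kappa(X-z)}$ gives (\ref{step}).
\\\\
\textit{(b) Large amplitude:} If $z_p\to\infty$ and $c_p\to\infty$, then $X_{p+1}$ eventually exists and $X_{p+1}\to\infty$. The case $p=0$ is included.

Indeed, let $x_1=\kappa^{-1}\ln c_p\to\infty$. For $p\ge1$, we have $e^{\kappa(z_p-x_1)}=2\kappa/s\to\infty$, because $s^2\le\kappa^2W(z_p)$. By (\ref{tail}), eventually $0<|U|\le1$ on $[x_1,z_p)$ and $|U(x_1)|\ge1/2$. Every subsequential limit of $U(x_1+t)$ is then a nonzero solution with $W=H=0$, so it equals $\pm Q(t-t_0)$. Since $Q(0)>1$, we must have $t_0<0$. Along this subsequence, $X_{p+1}=x_1+t_0+o(1)$, which proves the claim.
\\\\
\textit{(c) Finite amplitude:} If $z_p\to\infty$ and $c_p\to c\in(0,\infty)$, then
\begin{equation}\label{core}
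\Theta-p\pi\to\Theta(c,\kappa_*),\qquad r\to r(c,\kappa_*).
\end{equation}

Indeed, by (\ref{tail}) there is a fixed $x_1$ such that eventually $U$ has no node in $[x_1,z_p)$. By (\ref{amp}), (\ref{two}), and (\ref{ode}), the solutions are bounded in $C^2$. Every subsequential limit of $(-1)^pU$ behaves as $ce^{-\kappa_*x}$ at infinity, by (\ref{tail}), and so equals $U(\cdot;c,\kappa_*)$. Finally, $\theta(x_1)-p\pi\in(0,\pi)$, which fixes the branch of the angle and gives (\ref{core}).

\subsection{Constructing the spectrum}
Let $a\to\infty$ with $\kappa\to\kappa_*>2$. By (b), $X_1\to\infty$. By (a), $z_1\to\infty$ and $c_1\to\infty$. By (b) again, $X_2\to\infty$, and the argument repeats. Thus, for every fixed $p$,
\begin{equation}\label{inf}
X_p\to\infty\quad\text{and}\quad\Theta\to\infty\qquad\text{as }a\to\infty,
\end{equation}
uniformly for $\kappa$ in compact subsets of $(2,\infty)$.

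As $a\to0$, the angle $\Theta$ tends to that of the linear problem. Define $\ell>0$ by $\ell(\ell+1)=A$. The linear PT well has a state with $n$ nodes only if $n<\ell$, and then only at $\kappa=\ell-n$ \cite{landau}. The linear angle is less than $\pi/2$ for $\kappa^2\ge A$, because the decaying solution is then convex and decreasing. By continuity, it is less than $(n+1)\pi/2$ for all $\kappa>\max\{0,\ell-n\}$. Hence (\ref{shoot}) holds for every $\kappa_1>\max\{2,\ell-n\}$. Together with (\ref{n0}) and Sec.~\ref{exist}, this proves the following two results.
\\\\
\textit{Critical frequency:} For $\kappa\le2$, the number of nodes obeys the bound (\ref{n0}). For each $\kappa>2$, there is a bound state with $n$ nodes for every integer $n\ge0$ with $n>\ell-\kappa$. In the original units, the critical frequency is
\begin{equation}\label{muc}
\mu_c=-4g_1\alpha^2 .
\end{equation}
\textit{Existence at a given norm:} A state with $n$ nodes, parity $(-1)^n$, and norm $M$ exists whenever
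\begin{equation}\label{suff}
M>\max\{2,\ell-n\}\left(2n+2+\pi\sqrt A\right).
\end{equation}

Condition (\ref{suff}) holds for all $0\le n\le M/4-C$ if $C$ is large enough. For $n\ge\ell-2$ it reads $M>4n+4+2\pi\sqrt A$, and for the finitely many smaller $n$ it follows from $M\ge4C$. Conversely, a bound state with $\kappa\le2$ obeys (\ref{n0}), while for $\kappa>2$ Eq.~(\ref{law}) gives $n\le M/(2\kappa)+C\le M/4+C$. We have reached our main result.
\\\\
\textit{Spectrum of the PT well:} There is a constant $C=C(A)$ with the following property. At every norm $M>0$, each integer $0\le n\le M/4-C$ is the number of nodes of a bound state of parity $(-1)^n$, and no bound state has more than $M/4+C$ nodes. The number $\mathcal C$ of node numbers that occur, and the number $\mathcal C_{\rm odd}$ of those that occur among odd states, are therefore
\begin{equation}\label{countPT}
\mathcal C=\frac{g_2N}{8g_1\alpha}+O(1),\qquad
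\mathcal C_{\rm odd}=\frac{g_2N}{16g_1\alpha}+O(1).
\end{equation}

As an example, take the reflectionless well of Ref.~\cite{source}, with $j=1$, $g_1=1/2$, $g_2=1$, and $V_0=2$. Then $A=2$, $\ell=1$, and $N=\sqrt2M$. By (\ref{suff}), a state with $n$ nodes exists for all $N>4\sqrt2(n+1)+4\pi$. In particular, an odd triple-node state exists for every $N\ge35.2$, although the rule $n\le j$ excludes it.

\section{Bound states spectrum of square potential well}\label{SQ}
\subsection{Number of nodes at a given frequency}
\noindent\textit{Outside the well:} For $|x|\ge1$ we have $H=0$. A bound state is there a part of a free soliton and has no nodes.
\\\\
\textit{Inside the well:} Here $H$ is constant. Between two consecutive nodes, $u'^2=(b^2-u^2)(u^2+b^2+A-\kappa^2)$, where $b$ is the height of the peak. The substitution $|u|=b\cos t$ shows that the distance between these nodes is
\begin{equation}
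2\int_0^{\pi/2}\frac{dt}{\sqrt{b^2(1+\cos^2t)+A-\kappa^2}} .
\end{equation}
This decreases with $b$, and $b\le\kappa$ by (\ref{amp}). The distance is therefore at least $2/\nu(\kappa)$, where
\begin{equation}\label{nu}
\nu(\kappa)=\left[\int_0^{\pi/2}\frac{dt}{\sqrt{A+\kappa^2\cos^2t}}\right]^{-1}
=\frac{\sqrt{A+\kappa^2}}{{\rm K}\!\left(\kappa^2/(A+\kappa^2)\right)} .
\end{equation}
Here ${\rm K}(m)$ is the complete elliptic integral of the first kind with parameter $m$. The function $\nu$ is increasing. Since the well has length two, every bound state satisfies
\begin{equation}\label{sqbound}
n<\nu(\kappa)+1 .
\end{equation}
\textit{Sharpness:} Take $a_+=2\kappa e^\kappa$, so that $U=\kappa\sech\kappa(x-1)$ for $x\ge1$. Then $\theta(1)=\pi/2$, and inside the well $U$ oscillates with amplitude $\kappa$. Moving towards the centre, $\theta$ gains $\pi/2$ on each successive interval of length $1/\nu$. Hence $\Theta(a_+,\kappa)>(n+1)\pi/2$ whenever $n<\nu(\kappa)$. For $\kappa^2\ge A$, the linear decaying solution has no peak, so $\Theta<\pi/2$ for small $a$. Thus (\ref{shoot}) holds whenever
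\begin{equation}\label{sqshoot}
\kappa_1\ge\sqrt A\quad\text{and}\quad n<\nu(\kappa_1).
\end{equation}
For $\kappa\ge\sqrt A$, the largest number of nodes is consequently $\lceil\nu(\kappa)\rceil-1$ or $\lceil\nu(\kappa)\rceil$.

At zero frequency, $\nu(0)=2\sqrt A/\pi=2j/(\pi\sqrt{g_1})$. This is exactly the modulational instability estimate of Ref.~\cite{source}, which (\ref{nu}) extends to all frequencies.

\subsection{Constructing the spectrum}
Define $\kappa_M$ and $\nu_M$ by
\begin{equation}\label{kM}
2\kappa_M\,\nu(\kappa_M)=M,\qquad\nu_M=\nu(\kappa_M),
\end{equation}
and let $M$ be so large that $\kappa_M\ge\max\{1,\sqrt A\}$.

If $n<\nu_M-1-\sqrt A$, both (\ref{sqshoot}) and (\ref{Mcond}) hold with $\kappa_1=\kappa_M$. A state with $n$ nodes and norm $M$ then exists. Conversely, consider any bound state of norm $M$. If $\kappa\le\kappa_M$, then $n<\nu_M+1$ by (\ref{sqbound}). If $\kappa>\kappa_M$, then $n\le M/(2\kappa)+C\le\nu_M+C$ by (\ref{law}).

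The expansion ${\rm K}(m)\sim\ln(4/\sqrt{1-m})$ as $m\to1$ gives $\nu(\kappa)\sim\kappa/\ln\kappa$. Hence $\ln M\sim2\ln\kappa_M$ and $\nu_M^2=M\nu_M/(2\kappa_M)\sim M/\ln M$. We obtain the following result.
\\\\
\textit{Spectrum of the SQ well:} For all sufficiently large $M$, each integer $0\le n<\nu_M-1-\sqrt A$ is the number of nodes of a bound state of norm $M$ and parity $(-1)^n$. No bound state of norm $M$ has more than $\nu_M+C$ nodes. In particular,
\begin{equation}\label{countSQ}
\mathcal C=\nu_M+O(1)\sim\sqrt{\frac{M}{\ln M}},\qquad\mathcal C_{\rm odd}=\tfrac12\nu_M+O(1).
\end{equation}

\section{Bound states without parity}\label{asym}
We return to the PT well and construct states that are neither even nor odd. These differ from the modes called asymmetric in Ref.~\cite{source}, which are odd. We first select a bound state at the critical value $\kappa=2$, which we call the core. We then attach $p$ solitons to its right and $q$ to its left.

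\subsection{Core state at the critical frequency}
Write $\Theta_2(c)=\Theta(c,2)$, $r_2(c)=r(c,2)$, and $a_*=\pi A/4$. At $\kappa=2$, the right side of (\ref{step}) tends to $a_*$. Applying (b), (a), and (c) of Sec.~\ref{chain} in this order, we find
\begin{equation}\label{turn}
\Theta_2(c)\to\Theta_2(a_*)+\pi\qquad\text{as }c\to\infty .
\end{equation}
We assume that
\begin{equation}\label{generic}
\sin2\Theta_2(a_*)\ne0 .
\end{equation}
\textit{Validity of the assumption:} For $A=2$, the decaying linear solution is $\chi=e^{-2x}(2+\tanh x)/3$, and $\chi\le2/3$ for $x\ge0$. Let $U=U(\cdot;a_*,2)$. On its outermost lobe,
\[
(U'\chi-U\chi')'=-2U^3\chi<0 ,
\]
so $U/\chi$ increases to its limit $a_*=\pi/2$. Hence $U\le\pi/3<\sqrt2$ there. By (\ref{amp}), a peak requires $U^2\ge2$, so there is no peak in $x\ge0$. Thus $0<\Theta_2(a_*)<\pi/2$, and (\ref{generic}) holds for $A=2$. The left side of (\ref{generic}) is analytic in $A$. It can therefore vanish only on a set with no accumulation point in $(0,\infty)$.
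\\\\
\textit{Choice of the core:} By (\ref{turn}) and (\ref{generic}), there are two integers $k$ for which the analytic function $\Theta_2-k\pi/2$ changes sign at some point $\bar c>a_*$. For each of them, the map
\begin{equation}
G(c,c')=\big(\Theta_2(c)+\Theta_2(c')-k\pi,\ r_2(c)-r_2(c')\big)
\end{equation}
vanishes at $(\bar c,\bar c)$. We show that at least one of these two zeros is isolated and has index $\pm1$.

The analytic curve $c\mapsto(\Theta_2(c),r_2(c))$ is regular, because $\partial_aU$ is a nonzero solution of the linearized equation. There are two cases.

If $\Theta_2'(\bar c)=0$, then $r$ is a local coordinate and $\Theta_2-k\pi/2=h(r)$, where $h$ has an isolated zero at which it changes sign. The map $G=(h(r)+h(r'),\,r-r')$ is linearly homotopic to $(2h(r),\,r-r')$, with no other zeros nearby. Its index is $\pm1$.

If $\Theta_2'(\bar c)\ne0$, then $t=\Theta_2-k\pi/2$ is a local coordinate and $r_2=h(t)$. In the same way, $G=(t+t',\,h(t)-h(t'))$ is homotopic to $(t+t',\,h(t)-h(-t))$. Unless $h$ is even, the odd analytic function $h(t)-h(-t)$ has an isolated sign change at zero, and the index is again $\pm1$.

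It remains to exclude that $h$ is even at both points. In that case $r_2$, as an analytic function of the arc length of the curve, would be even about two distinct points. Repeated reflection of its restriction to the interval between them would give a periodic analytic function with a positive minimum. By analyticity, this function would coincide with $r_2$ along the whole curve. This is impossible, since $r_2(c)\to0$ as $c\to0$.

We fix $k$ and $\bar c$ for which the index is $\pm1$. We also fix an interval $J=[c_-,c_+]\subset(a_*,\infty)$ with $\bar c$ in its interior, so small that $G$ has no other zero in $J^2$ and $|\Theta_2-k\pi/2|<\pi/8$ on $J$.

\subsection{Attaching two chains}
We set $X_p=0$ if $U$ has no $p$th peak in $x\ge0$. Since $\theta'<0$, the function $X_p(a,\kappa)$ is then continuous, and so is
\begin{equation}
\tau_p(a,\kappa)=a_*e^{(\kappa-2)X_p(a,\kappa)} .
\end{equation}
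Choose $0<\eta<\pi/8$ with $2\eta<\min_{\partial(J^2)}|G|$. There is $\delta\in(0,1)$ such that, for all $p\ge1$, $a>0$, and $2<\kappa\le2+\delta$,
\begin{equation}\label{shadow}
\tau_p\in J\quad\Longrightarrow\quad
\big|(\Theta-p\pi,\ r)-(\Theta_2(\tau_p),\ r_2(\tau_p))\big|<\eta .
\end{equation}
Otherwise, there would be a sequence of counterexamples with $\kappa\to2$ and $\tau_p\to c\in J$. As $c>a_*$, we would have $X_p\to\infty$. Then (\ref{step}) gives $c_p\to c$, and (\ref{core}) gives a contradiction.

For small $a$, uniformly in $2\le\kappa\le3$, we have $|U|\le1$. By (\ref{amp}), all peaks then lie in the bounded set where $W\ge3$. After reducing $\delta$, it follows that $\tau_p<c_-$ for small $a$ and all $p$. For large $a$, Eq.~(\ref{inf}) gives $\tau_p>c_+$, locally uniformly in $\kappa>2$.

By (\ref{shadow}), $\tau_p\in J$ implies
\begin{equation}\label{label}
|\Theta-p\pi-k\pi/2|<\pi/4 .
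\end{equation}
By (\ref{law}), there is then a constant $C_1$, independent of $p$ and $q$, such that
\begin{equation}\label{normpq}
|I(a,\kappa)+I(b,\kappa)-2\kappa(p+q)|\le C_1
\end{equation}
whenever $\tau_p(a,\kappa)$ and $\tau_q(b,\kappa)$ lie in $J$ and $2<\kappa\le2+\delta$.
\\\\
\textit{Solving the matching conditions:} Let $p,q\ge1$ satisfy
\begin{equation}\label{window}
4(p+q)+C_1<M<(4+2\delta)(p+q)-C_1 .
\end{equation}
Put $\kappa_2=2+\delta$, and choose $\kappa_1\in(2,\kappa_2)$ with $2\kappa_1(p+q)+C_1<M$. Choose $a_1<a_2$ such that, for $\kappa_1\le\kappa\le\kappa_2$, both $\tau_p$ and $\tau_q$ are less than $c_-$ at $a_1$ and greater than $c_+$ at $a_2$. On the box $[a_1,a_2]^2\times[\kappa_1,\kappa_2]$, define
\[
\Phi(a,b,\kappa)=\big(\tau_p(a,\kappa),\ \tau_q(b,\kappa),\ \kappa\big).
\]
Let $\mathcal B$ be the interior of $J^2\times[\kappa_1,\kappa_2]$, and let $D=\Phi^{-1}(\mathcal B)$. Then $\Phi(\partial D)\subset\partial\mathcal B$. By the inequalities on the faces of the box and by excision, $\Phi$ has Brouwer degree one on $D$ over every point of $\mathcal B$. The product formula for the degree \cite{deimling} now shows that
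\[
F_0=\Big(G\big(\tau_p(a,\kappa),\tau_q(b,\kappa)\big),\ \kappa-\tfrac12(\kappa_1+\kappa_2)\Big)
\]
has degree $\pm1$ on $D$ over zero. We compare $F_0$ with
\[
F=\big(\Theta(a,\kappa)+\Theta(b,\kappa)-(p+q+k)\pi,\ \ r(a,\kappa)-r(b,\kappa),\ \ I(a,\kappa)+I(b,\kappa)-M\big).
\]
On the part of $\partial D$ where $(\tau_p,\tau_q)\in\partial(J^2)$, the first two components of $F$ differ from $G$ by at most $2\eta<|G|$, by (\ref{shadow}). On the rest of $\partial D$ we have $\kappa=\kappa_1$ or $\kappa=\kappa_2$. There, the third components of $F$ and $F_0$ are nonzero and have the same sign, by (\ref{normpq}). The linear homotopy from $F_0$ to $F$ thus has no zero on $\partial D$, and $F$ has a zero in $D$. By (\ref{match}), this zero is a bound state of norm $M$ with $p+q+k-1$ nodes.

By (\ref{label}), the state determines the pair $(p,q)$, and it has no parity if $p\ne q$. The number of pairs with $p\ne q$ that satisfy (\ref{window}) is
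\[
\tfrac12\left[4^{-2}-(4+2\delta)^{-2}\right]M^2+O(M).
\]
This proves our last result.
\\\\
\textit{Number of states without parity:} Suppose that (\ref{generic}) holds, as it does for the reflectionless well $A=2$ and for all $A$ outside a discrete set. Then there is $\gamma=\gamma(A)>0$ such that, for every sufficiently large $M$, the PT well has at least $\gamma M^2$ pairwise nonproportional bound states of norm $M$ that are neither even nor odd.
\\

These states have $p+O(1)$ nodes on the right of the centre and $q+O(1)$ on the left. Since no state has more than $M/4+C$ nodes, the number of distributions of nodes between the two sides that occur at norm $M$ is of exact order $M^2$.

\section{Summary and conclusions}\label{conc}
We have determined the node numbers of the bound states of the PT and SQ wells at a fixed norm, up to an error that does not depend on the norm. The results are collected in Table~\ref{tab}. For both wells, only finitely many node numbers occur at each norm, in agreement with Ref.~\cite{source}. For both wells, however, their number is unbounded as the norm increases. It grows faster for the PT well, for which it had been reported to be constant.

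\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
\hline
 & PT potential & SQ potential\\
\hline
Nodes at fixed $\kappa$ & unbounded if and only if $\kappa>2$ & fewer than $\nu(\kappa)+1$\\
Node numbers at norm $M$ & $M/4+O(1)$ & $\nu_M+O(1)\sim\sqrt{M/\ln M}$\\
Node numbers of odd states & $M/8+O(1)$ & $\nu_M/2+O(1)$\\
\hline
\end{tabular}
\caption{Spectra of the two wells. The scaled quantities $\kappa$ and $M$ are defined in Eq.~(\ref{scal}), and $\nu$ and $\nu_M$ in Eqs.~(\ref{nu}) and (\ref{kM}).}\label{tab}
\end{table}

The difference comes from the tail of the potential. In the SQ well, all nodes must fit into a fixed interval, so each additional node requires narrower and heavier solitons. The tail of the PT well holds arbitrarily many solitons once $\mu<-4g_1\alpha^2$. Each additional node then costs a norm of $8g_1\alpha/g_2$, which at fixed $\alpha$ does not depend on the depth. Since the chains on the two sides may have different lengths, a single symmetric well also has, under condition (\ref{generic}), at least of order $N^2$ states without parity.

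We have counted node numbers and have given a lower bound on the number of individual states. We have not shown that the states with given nodes and norm are finite in number, and we have not treated the exceptional strengths at which (\ref{generic}) may fail. The stability of the chains and their excitation by soliton scattering also remain to be studied.

\begin{thebibliography}{99}
\bibitem{goodman} R. H. Goodman, P. J. Holmes, and M. I. Weinstein, Physica D {\bf192}, 215 (2004).
\bibitem{lee} C. Lee and J. Brand, Europhys. Lett. {\bf73}, 321 (2006).
\bibitem{ernst} T. Ernst and J. Brand, Phys. Rev. A {\bf81}, 033614 (2010).
\bibitem{usa} U. Al Khawaja, Phys. Rev. E {\bf103}, 062202 (2021).
\bibitem{dagosta1} R. D'Agosta, B. A. Malomed, and C. Presilla, Phys. Lett. A {\bf275}, 424 (2000).
\bibitem{kivshar} Yu. S. Kivshar, T. J. Alexander, and S. K. Turitsyn, Phys. Lett. A {\bf278}, 225 (2001).
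\bibitem{carr} L. D. Carr, K. W. Mahmud, and W. P. Reinhardt, Phys. Rev. A {\bf64}, 033603 (2001).
\bibitem{dagosta2} R. D'Agosta and C. Presilla, Phys. Rev. A {\bf65}, 043609 (2002).
\bibitem{alfimov} G. L. Alfimov and D. A. Zezyulin, Nonlinearity {\bf20}, 2075 (2007).
\bibitem{rose} H. A. Rose and M. I. Weinstein, Physica D {\bf30}, 207 (1988).
\bibitem{delpino} M. del Pino, P. Felmer, and K. Tanaka, Nonlinearity {\bf15}, 1653 (2002).
\bibitem{cerami} G. Cerami, G. Devillanova, and S. Solimini, Calc. Var. Partial Differ. Equ. {\bf23}, 139 (2005).
\bibitem{turner1} J. C. Turner and M. I. Weinstein, Resonance-induced nonlinear bound states, arXiv:2510.19538 (2025).
\bibitem{turner2} J. C. Turner and M. I. Weinstein, Stability and instability analysis of resonance-induced nonlinear bound states, arXiv:2610.01875 (2026).
\bibitem{source} L. Al Sakkaf and U. Al Khawaja, Bound states spectrum of the nonlinear Schr\"odinger equation with P\"oschl-Teller and square potential wells, arXiv:2201.02678 (2022).
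\bibitem{coddington} E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chaps. 3 and 8.
\bibitem{kulpa} W. Kulpa, Am. Math. Mon. {\bf104}, 545 (1997).
\bibitem{landau} L. D. Landau and E. M. Lifshitz, {\it Quantum Mechanics: Non-Relativistic Theory}, 3rd ed. (Pergamon, Oxford, 1977), Sec. 23.
\bibitem{deimling} K. Deimling, {\it Nonlinear Functional Analysis} (Springer, Berlin, 1985), Chap. 1.
\end{thebibliography}
\end{document}
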